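\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\Large\bf Order of Dirac levels in central fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the order of the Dirac levels which coincide in the Coulomb field. If the Laplacian of a central potential is non-negative outside the origin, the level with $l=j+\frac12$ lies below the level with $l=j-\frac12$ and the same principal quantum number. This holds for all $j$, for all excited states, and in particular for spherical extended nuclei of arbitrary charge. Previously it was known for perturbations of the Coulomb potential.

For potentials with non-positive Laplacian we obtain the complete order of each shell without assuming that the potential is monotone. This confirms an expectation of A.~Martin. The first result is also extended to Lorentz scalar confinement.
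\end{abstract}

\section{Introduction}

Baumgartner, Grosse and Martin \cite{BGM} found that the sign of the Laplacian of a central potential decides how the Coulomb degeneracy of the Schr\"odinger equation is lifted. Within a shell the energy decreases with the orbital number $l$ if $\Delta V>0$ for $r>0$, and increases if $\Delta V<0$. The first case describes muonic atoms, where the nucleus is an extended positive charge. The second describes screened atoms. The proofs use the factorization of the radial Hamiltonian, see also \cite{AB} and the book \cite{book}.

Heavy and muonic atoms are relativistic, so the same question has to be answered for the Dirac equation. Its Coulomb levels are degenerate in pairs with equal $j$ and opposite parity, like $2s_{1/2}$ and $2p_{1/2}$. The degeneracy is explained by the Johnson--Lippmann operator \cite{JL}, or equivalently by supersymmetry \cite{Suk,Thaller}.

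Two results on the splitting are known, and we quote them as they are reported in Section 2 of Martin's review \cite{Martin}. Grosse \cite{Grosse} showed that the Laplacian rule survives for \emph{perturbations} of the Coulomb potential. Grosse, Martin and Stubbe \cite{GMS} obtained the order
\begin{gather*}
3s_{1/2}<3p_{1/2}<3p_{3/2}<3d_{3/2}<3d_{5/2}
\end{gather*}
for \emph{monotone increasing} potentials with $\Delta V<0$. Thus two problems were left. One is to treat $\Delta V>0$ outside perturbation theory, as is needed when the orbit lies partly inside the nucleus. The other is to remove the monotonicity assumption, which is called ``probably superfluous'' in \cite{Martin}. We know of no later solution of either. The relativistic comparison theorems of \cite{Hall} concern a different question, namely one angular momentum and two potentials.

In this paper both problems are solved for potentials which vanish at infinity and have at most a subcritical Coulomb singularity. The results are inequalities (\ref{main1}), (\ref{main2}) and (\ref{main3}). The main tool is the matrix which intertwines the two Coulomb equations. We allow its parameters to depend on $r$ and read them off from the \emph{secants} of the potential through one classically allowed point. The error in the intertwining relation then has a definite sign.

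Levels are counted with Pr\"ufer angles, a standard technique for Dirac systems \cite{Weid,KS}. Exact matrix intertwiners between opposite spin-orbit numbers, lifted to these angles, were recently used in \cite{pair} for the Coulomb problem with anomalous magnetic moment. All facts about the angles that we need are proved below.

\section{Intertwining matrix for the Coulomb problem}\label{coul}

Let $V(r)$ be an electrostatic potential and $M(r)$ the mass, which is a constant $m$ in the absence of a scalar potential. The radial Dirac equations are \cite{Thaller}
\begin{gather}\label{dirac}
g'=-\frac\kappa r g+(E-V+M)f,\qquad f'=\frac\kappa r f-(E-V-M)g.
\end{gather}
Here $\kappa=\pm k$ and $k=j+\frac12$. The value $\kappa=-k$ corresponds to $l=k-1$, and $\kappa=k$ to $l=k$. In terms of
\begin{gather*}
\psi=\begin{pmatrix}g\\f\end{pmatrix},\qquad y=rM,\qquad u=r(E-V),\qquad J=\ri\sigma_2,
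\end{gather*}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, system (\ref{dirac}) reads
\begin{gather}\label{sys}
r\psi'=\Lambda_\kappa(y,u)\psi,\qquad \Lambda_\kappa(y,u)=-\kappa\sigma_3+y\sigma_1+uJ.
\end{gather}

For $V=-\nu/r$ and $M=m$ the point $(y,u)$ moves along the straight line $u=\nu+(E/m)y$. To an arbitrary line $u=\lambda+\ve y$ we associate the matrix
\begin{gather}\label{T}
T=\lambda+k(\sigma_1+\ve J),\qquad D=\det T=\lambda^2+k^2(\ve^2-1).
\end{gather}
It commutes with $\sigma_1+\ve J$. Moreover, $\sigma_1J=-J\sigma_1=-\sigma_3$ gives $T\sigma_3+\sigma_3T=2\lambda\sigma_3$ and $TJ-JT=-2k\sigma_3$. Consequently
\begin{gather}\label{inter}
T\Lambda_{-k}(y,u)=\Lambda_k(y,u)T\qquad\text{whenever } u=\lambda+\ve y.
\end{gather}
Thus in the Coulomb case a constant matrix maps solutions with $\kappa=-k$ to solutions with $\kappa=k$. This is the Johnson--Lippmann symmetry at fixed energy.

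\section{Generic radial Dirac equation}\label{gen}

Now let $V$ and $M$ be locally Lipschitz functions on $(0,\infty)$ such that
\begin{gather}\label{hyp}
\begin{split}
&\lim_{r\to0}rV=-\nu,\quad |\nu|<k,\qquad \lim_{r\to\infty}V=0,\\
&y=rM\ \text{is strictly increasing},\quad y(0+)=0,\quad \lim_{r\to\infty}M=m\in(0,\infty].
\end{split}
\end{gather}
We consider energies in the gap $-m<E<m$, and put $E/m=0$ if $m=\infty$. A bound state is a non-zero solution of (\ref{dirac}) with $\int_0^\infty(1+1/r)|\psi|^2dr<\infty$. This is the usual condition of finite Coulomb energy, which selects the distinguished self-adjoint extension when there is a choice \cite{Thaller}. It is sufficient to consider real solutions.

\subsection{Angles with prescribed limits}

Setting $g-\ri f=Re^{\ri\vt/2}$ with $R>0$ we obtain
\begin{gather}\label{pruf}
\vt'=F_\kappa(r,\vt):=\frac2r\left(u-y\cos\vt+\kappa\sin\vt\right),\qquad
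\frac{R'}R=-\frac12\partial_\vt F_\kappa.
\end{gather}
Denote
\begin{gather*}
\gamma_k=\sqrt{k^2-\nu^2},\quad \alpha_{-k}=\arcsin\frac\nu k,\quad
\alpha_k=\alpha_{-k}-\pi,\quad \beta=\arccos\frac Em.
\end{gather*}
Let us show that the equation for $\vt$ has a unique solution $\vt^0_\kappa$ with limit $\alpha_\kappa$ at $r=0$, and a unique solution $\vt^\infty_\kappa$ with limit $\beta$ at infinity.

As $r\to0$, the functions $rF_\kappa$ and $r\partial_\vt F_\kappa$ tend to $2(\nu+\kappa\sin\vt)$ and $2\kappa\cos\vt$, uniformly in $\vt$ and locally uniformly in $E$. At $\vt=\alpha_\kappa$ these limits are $0$ and $-2\gamma_k$. Hence for each small $\delta>0$ there is a strip $|\vt-\alpha_\kappa|\le\delta$, $0<r\le r_\delta$, in which
\begin{gather}\label{strip}
\partial_\vt F_\kappa\le-\gamma_k/r,\qquad
F_\kappa(r,\alpha_\kappa+\delta)<0<F_\kappa(r,\alpha_\kappa-\delta).
\end{gather}
Solutions cannot leave the strip as $r$ increases to $r_\delta$. A subsequence of the solutions with $\vt(s)=\alpha_\kappa$, $s\to0$, therefore converges to a solution which stays in the strip on $(0,r_\delta]$. Two such solutions differ by at most $2\delta(s/r)^{\gamma_k}$ for every $s<r$, so they coincide. Since $\delta$ is arbitrarily small, this solution tends to $\alpha_\kappa$. The same strip serves all nearby energies, so uniqueness also gives continuity in $E$.

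At infinity $F_\kappa/M\to2(E/m-\cos\vt)$, together with the $\vt$-derivative. In a strip around $\beta$ we thus have $\partial_\vt F_\kappa\ge M\sin\beta>0$, and the argument applies with the direction of $r$ reversed.

By (\ref{pruf}), the solution $\psi$ with angle $\vt^0_\kappa$ is $O(r^{\gamma_k/2})$ at the origin, and the one with angle $\vt^\infty_\kappa$ decays exponentially. The Wronskian of two solutions is constant. Hence any independent solution grows at least like $r^{-\gamma_k/2}$ at the origin, respectively exponentially at infinity. Thus $E$ is a bound state energy if and only if
\begin{gather*}
\Phi_\kappa(E)=\frac1{2\pi}\left(\vt^0_\kappa(1)-\vt^\infty_\kappa(1)\right)
\end{gather*}
is an integer. For integer $n$ the difference $\vt^0_\kappa(r)-\vt^\infty_\kappa(r)-2\pi n$ has the sign of $\Phi_\kappa-n$ at every $r$.

\subsection{Comparison rules and labels of levels}

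A locally absolutely continuous function $\chi$ is called a supersolution if $\chi'\ge F_\kappa(r,\chi)$ almost everywhere. We will use three rules, in which the indicated limits of $\chi$ are supposed to exist.
\begin{itemize}
\item[(A)] If $\chi$ is a supersolution on $(0,s]$ and $\chi(0+)\ge\alpha_\kappa$, then $\chi\ge\vt^0_\kappa$ there. Equality at $s$ implies equality on $(0,s]$.
\item[(B)] If $\chi$ is a supersolution on $[s,\infty)$ and $\chi(\infty)\le\beta$, then $\chi\le\vt^\infty_\kappa$ there. Equality at $s$ implies equality on $[s,\infty)$.
\item[(C)] If $\chi$ is a supersolution on $(0,\infty)$ with $\chi(0+)\ge\alpha_\kappa$ and $\chi(\infty)\le\beta$, then $\Phi_\kappa\le0$. If one of these two inequalities is strict, then $\Phi_\kappa<0$.
\end{itemize}
For subsolutions all inequalities are reversed.

To prove (A), note that $d=\chi-\vt^0_\kappa$ satisfies $d'=cd+h$, where $h\ge0$ and $c$ is a locally bounded difference quotient of $F_\kappa$. So $d\exp(-\int c)$ is non-decreasing. If $d$ is negative at some point, it is negative at all earlier points, and hence $d(0+)=0$. But then $c<0$ near the origin by (\ref{strip}), so $d'>0$ there, which is a contradiction. The equality statement follows from the same monotonicity. Rule (B) is proved in the same way, and (C) follows from (A) and (B).

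The angles for a higher energy are strict supersolutions for a lower one, and $\beta$ does not increase with $E$. Hence the continuous function $\Phi_\kappa$ is strictly increasing. For $n=0,1,\dots$ we define
\begin{gather*}
E_n(\kappa)=\inf\{E\in(-m,m):\ \Phi_\kappa(E)\ge n\},\qquad \inf\emptyset=m.
\end{gather*}
If this number lies in the gap, it is the unique bound state energy with $\Phi_\kappa=n$. The value $m$ means that the level is not bound, and $-m$ means that it has dived into the lower continuum.

These labels are the usual ones. Indeed, if $E-V+M>0$ then $F_\kappa>0$ at odd multiples of $\pi$, so the angle crosses them only upwards. In particular, for $V\le0$ and $M=m$ the label $n$ is the number of nodes of $g$. The principal quantum number is $n+l+1$, and the Coulomb degeneracy is $E_n(k)=E_{n+1}(-k)$.

We write $E\prec\tilde E$ if $E<\tilde E$, or if both numbers equal $m$, or both equal $-m$. By continuity,
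\begin{gather}\label{rule}
\begin{split}
&\text{if }\ \Phi_{\tilde\kappa}(E)\ge\tilde n\ \text{ implies }\ \Phi_\kappa(E)>n\ \text{ for all }E\text{ in the gap},\\
&\text{then }\ E_n(\kappa)\prec E_{\tilde n}(\tilde\kappa).
\end{split}
\end{gather}

Finally, put $\eta=\arctan(k/y)$. This function decreases from $\pi/2$ to $0$, and
\begin{gather}\label{eta}
F_{\pm k}(r,\vt)=\frac2r\left(u-\sqrt{k^2+y^2}\,\cos(\vt\pm\eta)\right).
\end{gather}
So $\vt^0_k+2\eta$ and $\vt^\infty_k+2\eta$ are subsolutions for $\kappa=-k$, with limits $\alpha_{-k}$ at $0$ and $\beta$ at infinity respectively. They are not solutions on any interval. Rules (A) and (B) give $\Phi_{-k}>\Phi_k$. Thus for any potential
\begin{gather}\label{easy}
E_n(-k)\prec E_n(k).
\end{gather}

\section{Classically allowed points}\label{allowed}

We call a point $r$ allowed if $u>\sqrt{k^2+y^2}$ at this point. Let us show that an allowed point exists in each of the following cases:
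\begin{itemize}
\item[(i)] $\Phi_k(E)\ge0$;
\item[(ii)] $\Phi_{-k}(E)>0$ and $u$ is a concave function of $y$.
\end{itemize}

Suppose that there is no allowed point. By (\ref{eta}) we have $F_k(r,-\eta)\le0\le-\eta'$. So $-\eta$ is a supersolution for $\kappa=k$, with limits $-\pi/2>\alpha_k$ and $0<\beta$. Rule (C) gives $\Phi_k<0$, which excludes (i).

Suppose in addition that $u$ is concave in $y$. The region below its graph is convex and does not meet the open convex region above the hyperbola $\sqrt{k^2+y^2}$, $y\in\mathbb R$. Hence a non-vertical line separates them. Raising this line until it becomes a tangent or an asymptote of the hyperbola, we find $\phi\in[0,\pi]$ such that
\begin{gather*}
u\le y\cos\phi+k\sin\phi\qquad\text{for all }y>0.
\end{gather*}
This says that the constant $\phi$ is a supersolution for $\kappa=-k$. The limits $y\to0$ and $y\to\infty$ give $\nu\le k\sin\phi$ and $E/m\le\cos\phi$, whence $\alpha_{-k}\le\phi\le\beta$. Rule (C) gives $\Phi_{-k}\le0$, which excludes (ii).

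\section{Variable intertwining matrix}\label{var}

Fix $E$ in the gap and an integer $n\ge0$, and suppose that $u$ is not an affine function of $y$. In this section we prove that
\begin{gather}
\text{if $u$ is concave in $y$, then}\quad \Phi_{-k}(E)\ge n+1\ \Longrightarrow\ \Phi_k(E)>n;\label{concave}\\
\text{if $u$ is convex in $y$, then}\quad \Phi_k(E)\ge n\ \Longrightarrow\ \Phi_{-k}(E)>n+1.\label{convex}
\end{gather}

\subsection{Secants through an allowed point}

Under either premise the open set of allowed points is non-empty by Section \ref{allowed}. Choose an allowed point $r_0$ at which $u$ is differentiable as a function of $y$, and denote the corresponding values by $y_0$ and $u_0$. Let
\begin{gather}\label{secant}
\ve(r)=\frac{u(r)-u_0}{y(r)-y_0},\qquad \lambda(r)=u_0-y_0\,\ve(r),
\end{gather}
extended to $r_0$ by continuity. The function $\ve$ is not constant. It is non-increasing for concave $u$ and non-decreasing for convex $u$. Being continuous, monotone and locally Lipschitz outside $r_0$, it is locally absolutely continuous.

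Let $T(r)$ be the matrix (\ref{T}) with the parameters (\ref{secant}). Since $u=\lambda+\ve y$, relation (\ref{inter}) holds at every $r$. The Cauchy--Schwarz inequality applied to $u_0=\lambda+\ve y_0$ gives
\begin{gather}\label{D}
D\ge k^2\left(\frac{u_0^2}{k^2+y_0^2}-1\right)>0.
\end{gather}
Furthermore, $T'=\ve'(kJ-y_0)$ and $T^{-1}=(\lambda-k\sigma_1-k\ve J)/D$. Multiplying these matrices we obtain the key identity
\begin{gather}\label{key}
T'T^{-1}=\frac{\ve'}D\left(k\Lambda_k(y_0,u_0)+k^2\ve-y_0\lambda\right).
\end{gather}
Up to a scalar term, the error is a multiple of the coefficient matrix frozen at the allowed point.

Let $\psi$ solve (\ref{sys}) with $\kappa=-k$. By (\ref{inter}), $(T\psi)'=(\Lambda_k/r+T'T^{-1})T\psi$. Scalar terms do not affect angles, so the angle $\chi$ of $T\psi$ satisfies
\begin{gather}\label{chi}
\chi'=F_k(r,\chi)+\frac{2k\ve'}D\left(u_0-y_0\cos\chi+k\sin\chi\right).
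\end{gather}
The last bracket is positive because $r_0$ is allowed. Thus $\chi$ is a subsolution for $\kappa=k$ if $u$ is concave, and a supersolution if $u$ is convex.

\subsection{Limits of the transformed angles}

On $\zeta=g-\ri f$ the matrix $T$ acts as $\zeta\mapsto w\zeta-\ri k\bar\zeta$, where $w=\lambda+\ri k\ve$. We have $|w|^2=k^2+D>k^2$. Moreover, $w$ is never real and negative, since $\ve=0$ implies $\lambda=u_0$. So we can take $\chi=\Theta(r,\vt)$, where
\begin{gather*}
\Theta(r,\vt)=\vt+2A,\qquad A=\Arg w+\Arg\left(1-\ri ke^{-\ri\vt}/w\right),
\end{gather*}
and $\Arg$ is the principal value. The number $A$ is an argument of $w-\ri ke^{-\ri\vt}$, and $|A|<3\pi/2$. These statements and (\ref{D}) also hold for the limits of $w$ at both endpoints. The function $\Theta$ is continuous, commutes with shifts of $\vt$ by $2\pi$, and is strictly increasing in $\vt$ because $D>0$.

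As $r\to0$ we have $\lambda\to\nu$ and $\ve\to(u_0-\nu)/y_0>0$. The limit of $D$ is $k^2\ve^2-\gamma_k^2$, so $k\ve>\gamma_k$ in the limit. At $\vt=\alpha_{-k}$ we get $w-\ri ke^{-\ri\vt}=\ri(k\ve-\gamma_k)$, and therefore $A=\pi/2$.

As $r\to\infty$ we have $\ve\to\cos\beta$ and $\lambda\to u_0-y_0\cos\beta>0$. The limit of $D$ is $\lambda^2-k^2\sin^2\beta$, so $\lambda>k\sin\beta$ in the limit. At $\vt=\beta$ we get $w-\ri ke^{-\ri\vt}=\lambda-k\sin\beta$, and therefore $A=0$.

Thus the functions
\begin{gather*}
\chi^0=\Theta(r,\vt^0_{-k})-2\pi,\qquad \chi^\infty=\Theta(r,\vt^\infty_{-k})
\end{gather*}
solve (\ref{chi}) and satisfy $\chi^0(0+)=\alpha_k$ and $\chi^\infty(\infty)=\beta$. By the properties of $\Theta$,
\begin{gather}\label{sign}
\chi^0(1)-\chi^\infty(1)-2\pi n\quad\text{has the sign of}\quad \Phi_{-k}-(n+1).
\end{gather}

For concave $u$, rules (A) and (B) give $\chi^0\le\vt^0_k$ and $\chi^\infty\ge\vt^\infty_k$. Equality at $r=1$ in both relations would force $\ve'=0$ almost everywhere, which is excluded. Hence $\chi^0(1)-\chi^\infty(1)<2\pi\Phi_k$. For convex $u$ the opposite strict inequality holds. Together with (\ref{sign}) this proves (\ref{concave}) and (\ref{convex}).

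\section{Potentials with non-negative Laplacian}\label{plus}

In this section and the next one $M=m$ is a positive constant. Since $\Delta V=(rV)''/r$, the condition $\Delta V\ge0$ for $r>0$ means that $rV$ is convex. We understand it in this sense, without further smoothness. Then $u=Er-rV$ is concave in $y=mr$ for every $E$, and it is affine only for $V=-\nu/r$. Combining (\ref{concave}), (\ref{rule}) and (\ref{easy}) we obtain the first result.

\medskip
\emph{Let $V$ satisfy (\ref{hyp}), let $\Delta V\ge0$ for $r>0$, and let $V\not\equiv-\nu/r$. Then}
\begin{gather}\label{main1}
E_n(-k)\prec E_n(k)\prec E_{n+1}(-k),\qquad n=0,1,2,\dots
\end{gather}

In particular, in this class a single degenerate pair in the gap forces $V$ to be the Coulomb potential.

Consider an extended spherical nucleus. Its charge, multiplied by the coupling constant, is a finite non-zero positive measure $\mu$ on the radii $s>0$, and
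\begin{gather*}
rV(r)=-\int\min(1,r/s)\,d\mu(s).
\end{gather*}
This function is convex, and (\ref{hyp}) holds with $\nu=0$. Thus for any profile and any total charge the levels with a given $j$ alternate in parity:
\begin{gather*}
1s_{1/2}\prec2p_{1/2}\prec2s_{1/2}\prec3p_{1/2}\prec3s_{1/2}\prec\cdots,\\
2p_{3/2}\prec3d_{3/2}\prec3p_{3/2}\prec4d_{3/2}\prec4p_{3/2}\prec\cdots,
\end{gather*}
and so on. Supercritical charges are included. No level can dive into the lower continuum before those which precede it in its chain.

\section{Potentials with non-positive Laplacian}\label{minus}

Now let $rV$ be concave, so that $u$ is convex. We do not assume that $V$ is monotone or negative. For example, it may have a repulsive Coulomb tail. The second result is as follows.

\medskip
\emph{Let $V$ satisfy (\ref{hyp}), let $\Delta V\le0$ for $r>0$, and let $V\not\equiv-\nu/r$. Then}
\begin{gather}\label{main2}
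E_{n+1}(-k)\prec E_n(k),\qquad n=0,1,2,\dots
\end{gather}
\emph{Moreover, for every integer $l\ge1$ with $|\nu|<l$,}
\begin{gather}\label{main3}
E_n(l)\prec E_n(-l-1),\qquad n=0,1,2,\dots
\end{gather}
\emph{Thus for $|\nu|<1$ the shell with principal quantum number $N$ is ordered as}
\begin{gather*}
Ns_{1/2}\prec Np_{1/2}\prec Np_{3/2}\prec Nd_{3/2}\prec Nd_{5/2}\prec\cdots.
\end{gather*}

Inequality (\ref{main2}) follows from (\ref{convex}) and (\ref{rule}). The proof of (\ref{main3}) needs another argument, since the spin-orbit interaction changes sign together with $V'$. We will show that its attractive and repulsive parts cannot compensate each other on a bound state.

In the rest of this section $k=l+1$, $p=E-V$ and $b=p+m$. The function $z=\tan(\vt/2)=-f/g$ satisfies
\begin{gather}\label{ric}
z'=p-m+\frac{2\kappa}r z+bz^2.
\end{gather}

\subsection{Shape of a binding potential}

Since $u$ is convex and $u/r\to E$, we have $u'\le E$ and $u\le\nu+Er$. If $\nu\le0$, then $p<m$ and the constant $0$ is a supersolution. Rule (C) gives $\Phi_{-k}<0$, so $E_n(-k)=m$ and (\ref{main3}) is trivial. Let therefore $0<\nu<l$.

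Put $z_0=\tan(\alpha_{-k}/2)=\nu/(k+\gamma_k)$. The constant $\alpha_{-k}$ is a supersolution for $\kappa=-k$ wherever $u\le\nu$, because
\begin{gather}\label{const}
F_{-k}(r,\alpha_{-k})=\frac2r\left(u-\nu-mr\cos\alpha_{-k}\right).
\end{gather}

Let us show that $\Phi_{-k}(E)\ge0$ implies the existence of a point $r_1$ with
\begin{gather}\label{r1}
u(r_1)>\nu,\qquad p(r_1)>m.
\end{gather}
Suppose that there is no such point, and set $\bar z=\min\{z_0,(2k-1)/(2mr)\}$. Where $p\le m$, the right hand side of (\ref{ric}) at $\kappa=-k$, $z=\bar z$ is at most
\begin{gather*}
\bar z\,(2m\bar z-2k/r)\le-\bar z/r\le\bar z'.
\end{gather*}
Where $p>m$, we have $mr<u\le\nu<k-1$. There $\bar z=z_0$ locally, and (\ref{const}) applies. So $2\arctan\bar z$ is a supersolution with limits $\alpha_{-k}$ and $0<\beta$. Rule (C) gives $\Phi_{-k}<0$, a contradiction.

By (\ref{r1}) and convexity, $u'>0$ and $u>\nu$ on $[r_1,\infty)$. In particular $E>0$, so $E_n(-k)\ne-m$. It remains to take a bound state energy $E=E_n(-k)$ and to prove that $\Phi_l(E)>n$.

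The effective charge
\begin{gather*}
Z(r)=r^2V'=u-ru'
\end{gather*}
is non-increasing and $Z\le\nu$, again by convexity. Hence there is $r_*\le\infty$ such that $V'\ge0$ for $r<r_*$ and $V'\le0$ for $r>r_*$. For $r\ge r_*$ we have $V\ge0$ and so $p<m$. It follows that $r_1<r_*$, and that $p>m$ on $(0,r_1]$. Thus
\begin{gather}\label{shape}
p>0\ \text{ everywhere},\qquad mr_*>\nu,
\end{gather}
where for finite $r_*$ we used $mr_*>u(r_*)>\nu$.

\subsection{Sign of the spin-orbit integral}

Let $(g,f)$ be the bound state with $\kappa=-k$. Its angle $\vt$ goes from $\alpha_{-k}\in(0,\pi/2)$ to $\beta+2\pi n$. Since $b>0$, it crosses odd multiples of $\pi$ only upwards, so $\vt<(2n+1)\pi$.

Let $r_c$ be the last point where $\vt=2\pi n$, and put $r_c=0$ if there is none. Then $0<z<\infty$ on $(r_c,\infty)$. If $r_c>0$, then $f(r_c)=0$ and $0\le\vt'(r_c)=2(p(r_c)-m)$. In both cases $r_c<r_*$. Let us prove that
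\begin{gather}\label{so}
\int_{r_c}^\infty\frac{V'g^2}{rb^2}\,dr>0\qquad\text{if }r_*<\infty.
\end{gather}

Put $t=rb=u+mr$, so that $t(0+)=\nu$ and $rt'=t-Z$. Equations (\ref{dirac}) give
\begin{gather*}
G:=f^2+\left(1-\frac{2m}b\right)g^2+\frac{2k}t fg,\qquad
G'=-\frac{2mV'}{b^2}g^2+\frac{2kzt'}{t^2}g^2.
\end{gather*}
We have $G(\infty)=0$. If $r_c>0$ then $G(r_c)\ge0$, and if $r_c=0$ then $G(0+)=0$. All integrals below converge, by the decay of $\psi$ found in Section \ref{gen} and the integrability of $t'$ near the origin. Consequently
\begin{gather*}
m\int_{r_c}^\infty\frac{V'g^2}{b^2}\,dr\ge k\int_{r_c}^\infty\frac{zt'g^2}{t^2}\,dr.
\end{gather*}
Adding the integral of $m(r_*/r-1)V'g^2/b^2$ to both sides we obtain
\begin{gather*}
mr_*\int_{r_c}^\infty\frac{V'g^2}{rb^2}\,dr\ge\int_{r_c}^\infty\frac{Bg^2}{rt^2}\,dr,\qquad
B=m(r_*-r)Z+kz(t-Z).
\end{gather*}

The first term of $B$ is non-negative. Hence $B\ge0$ where $t\ge Z$, and $B>0$ for $r>r_*$.

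Consider a point $r>r_c$ where $t<Z$. There $u'<t'<0$, so $r<r_1$ and $t>2mr$. Moreover, $u\le\nu$ on $(0,r]$ by convexity. Equation (\ref{const}) and rule (A) give $\vt(r)\le\alpha_{-k}$. Thus $n=0$ and $kz\le kz_0\le\nu$. Using (\ref{shape}) we find
\begin{gather*}
B\ge(\nu-mr)Z-\nu(Z-2mr)=mr(2\nu-Z)>0.
\end{gather*}
This proves (\ref{so}).

\subsection{Order in a fine structure doublet}

Put $\hat z=z-(2l+1)/t$ and $W=(2l+1)V'/(rb^2)$. Substitution in (\ref{dirac}) and (\ref{ric}) gives
\begin{gather}\label{hat}
\hat z'=p-m+\frac{2l}r\hat z+b\hat z^2-W,\qquad \frac{g'}g=-\frac lr-b\hat z.
\end{gather}
Define $\chi$ by $\tan(\chi/2)=\hat z$, in the same interval between odd multiples of $\pi$ as $\vt$, and set $\chi=\vt$ at the zeros of $g$. This is an angle of the vector $(g,\,f+(2l+1)g/t)$, and
\begin{gather*}
\chi'=F_l(r,\chi)-2W\cos^2(\chi/2).
\end{gather*}
So $\chi$ is a subsolution for $\kappa=l$ on $(0,r_*)$. At the origin
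\begin{gather*}
\hat z(0+)=-\frac{l+\gamma_k}\nu<-\frac{l+\gamma_l}\nu=\tan\frac{\alpha_l}2.
\end{gather*}
By rule (A), $\chi<\vt^0_l$ on $(0,r_*)$.

Suppose that $\Phi_l(E)\le n$. Then the solution $\omega=\vt^\infty_l+2\pi n$ satisfies $\omega\ge\vt^0_l$, and hence $\omega>\chi>(2n-1)\pi$ on $(r_c,r_*)$. It crosses odd multiples of $\pi$ only upwards and tends to $\beta+2\pi n$. Therefore $|\omega-2\pi n|<\pi$ on $(r_c,\infty)$.

Thus $v=\tan(\omega/2)$ is a finite solution of (\ref{ric}) with $\kappa=l$ on $(r_c,\infty)$, and $v>\hat z$ on $(r_c,r_*)$. From (\ref{hat}) we obtain the Picone identity
\begin{gather*}
\left(g^2(v-\hat z)\right)'=Wg^2+bg^2(v-\hat z)^2.
\end{gather*}
Since $g^2(v-\hat z)\to0$ at infinity, integration gives
\begin{gather*}
\int_s^\infty Wg^2dr\le-g^2(s)\left(v(s)-\hat z(s)\right)<0,\qquad r_c<s<r_*.
\end{gather*}
If $r_*=\infty$ this is impossible, since then $W\ge0$. If $r_*<\infty$, the limit $s\to r_c$ contradicts (\ref{so}). Thus $\Phi_l(E)>n$, and (\ref{main3}) is proved.

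\section{Scalar confinement}

Relation (\ref{concave}) also applies to a variable mass. Let (\ref{hyp}) hold, and let $\Delta V\ge0$ and $\Delta M\ge0$ for $r>0$. The convex function $rV$ is $o(r)$ at infinity, so it is non-increasing. Hence for $E\ge0$ the function $u$ is concave and non-decreasing in $r$. Since $r$ is concave in $y$, so is $u$. Thus every bound state energy $E_{n+1}(-k)\ge0$ lies strictly above $E_n(k)$, unless $u$ is affine in $y$ at this energy.

As an example, take the Cornell interaction used in quark models,
\begin{gather*}
M=m_0+\tau r,\qquad V=-\frac\nu r,\qquad m_0\ge0,\quad\tau>0,\quad|\nu|<k.
\end{gather*}
At $E=0$ we have $u=\nu$, so there is no allowed point, and $\Phi_{-k}(0)\le0$ by Section \ref{allowed}. Therefore $\Phi_{-k}(E)\ge1$ is possible only for $E>0$, where $u=\nu+Er$ is strictly concave in $y$. Thus the whole chain (\ref{main1}) holds for this model.

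\section{Discussion}

We have shown that the sign of the Laplacian determines the splitting of every degenerate pair of Dirac--Coulomb levels, with no smallness or monotonicity assumption. Inequality (\ref{main1}) replaces the perturbative result of \cite{Grosse} for $\Delta V\ge0$. For increasing potentials, the order given by (\ref{main2}) and (\ref{main3}) is due to \cite{GMS}. What is new there is that it holds for non-monotone potentials as well.

The splitting rule for both signs comes from identity (\ref{key}). Its proof uses convexity only to make the slopes of the secants through one allowed point monotone. It does not matter how many wells the effective potential has.

Sections \ref{coul}--\ref{var} are valid for any real $k>0$. Hence (\ref{main1}) and (\ref{main2}) also hold for central potentials in any dimension $d\ge2$, where $k=\frac{d-1}2,\frac{d+1}2,\dots$ The condition on the potential remains the convexity or concavity of $rV$.

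Two situations are not covered. One is the critical singularity $|\nu|=k$, where the contraction (\ref{strip}) is lost. The other is a Laplacian which changes sign, as for an extended nucleus surrounded by an electron cloud. There the two effects compete, and a quantitative estimate of the last term in (\ref{chi}) would be needed.

\begin{thebibliography}{99}
\bibitem{BGM} B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B {\bf 146} (1984) 363.
\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, Phys. Lett. A {\bf 131} (1988) 273.
\bibitem{book} H. Grosse and A. Martin, \emph{Particle Physics and the Schr\"odinger Equation}, Cambridge University Press, 1997.
\bibitem{JL} M. H. Johnson and B. A. Lippmann, Phys. Rev. {\bf 78} (1950) 329.
\bibitem{Suk} C. V. Sukumar, J. Phys. A {\bf 18} (1985) L697.
\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.
\bibitem{Martin} A. Martin, \emph{The status of the heavy quark systems}, arXiv:0705.2353.
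\bibitem{Grosse} H. Grosse, Phys. Lett. B {\bf 197} (1987) 413.
\bibitem{GMS} H. Grosse, A. Martin and J. Stubbe, Phys. Lett. B {\bf 284} (1992) 347.
\bibitem{Hall} R. L. Hall, \emph{Relativistic comparison theorems}, arXiv:1004.1109; R. L. Hall and P. Zorin, \emph{Refined comparison theorems for the Dirac equation in $d$ dimensions}, arXiv:1506.00486.
\bibitem{Weid} J. Weidmann, Math. Z. {\bf 119} (1971) 349.
\bibitem{KS} H. Kalf and K. M. Schmidt, \emph{Spectral stability of the Coulomb--Dirac Hamiltonian with anomalous magnetic moment}, arXiv:math/0311448.
\bibitem{pair} \emph{Hidden zero-energy pairings in the Dirac--Coulomb problem with anomalous magnetic moment}, arXiv:2612.12234.
\end{thebibliography}

\end{document}
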